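\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\ff}{\mathcal F^N_{\rho^*,h}}
\newcommand{\rf}{\mathrm f}
\newcommand{\fc}{\mathfrak c}
\newcommand{\hJ}{\widehat J}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\operatorname{Crit}}

\title{Critical points at infinity for resonant Liouville systems:\\
A short proof by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
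\maketitle

\begin{abstract}
Ahmedou, Fey, Hu and Zhang proved that the energy of a resonant Liouville
system has a descending field whose noncompact ends of finite energy are the
balanced critical pairs with negative leading coefficient. We give a short
proof of their theorem. The energy is uniformly concave along an
infinite-dimensional subspace, and we use this to realize any finite set of
balanced pairs as the set of ends. The proof needs no blow-up analysis, no
linear theory around the bubbles, and no sharp energy expansion.
\end{abstract}

\tableofcontents

\section{Introduction}

We reprove the main theorem of \cite{AFHZII} on the ends of a descending flow
for a Liouville system at resonance, by showing that these ends can be
prescribed.

Throughout, $(M,g)$ is a closed connected Riemann surface of volume one, and
$h_1,\dots,h_n\in C^4(M)$ are positive. For $\rho\in(0,\infty)^n$, the system
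in question is
\begin{equation}\label{eq:system}
 -\Delta_gu_i=\sum_{j=1}^na_{ij}\rho_j
 \left(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}\,dV_g}-1\right),
 \qquad i=1,\dots,n.
\end{equation}
The matrices $A=(a_{ij})$ and $K:=A^{-1}=(a^{ij})$ are subject to the
conditions of Lin and Zhang:
\begin{enumerate}[label=(H\arabic*)]
\item $A$ is symmetric, irreducible and invertible, with nonnegative entries;
\item $a^{ii}\le0$ and $\sum_ja^{ij}\ge0$ for all $i$, and $a^{ij}\ge0$ for
$i\ne j$.
\end{enumerate}
Let $\cH$ be the space of $u\in H^1(M)^n$ whose components have mean zero,
with the inner product
$\langle u,w\rangle=\sum_i\int_M\nabla u_i\cdot\nabla w_i\,dV_g$. The solutions
of \eqref{eq:system} in $\cH$ are the critical points of
\[
 J_\rho(u)=\frac12\langle Ku,u\rangle
 -\sum_{i=1}^n\rho_i\log\int_Mh_ie^{u_i}\,dV_g .
\]
The parameter $\rho$ is \emph{resonant} if it lies on one of the hypersurfaces
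\[
 \Gamma_N:=\Bigl\{\rho\in(0,\infty)^n:
 \sum_{i,j}a_{ij}\rho_i\rho_j=8\pi N\sum_i\rho_i\Bigr\},\qquad N\ge1.
\]

Away from these hypersurfaces, a priori bounds and the Leray--Schauder degree
are due to Lin and Zhang \cite{LZ2011}. Solutions that blow up as $\rho$
approaches $\Gamma_N$ were analyzed in \cite{LZ2013} for $N=1$ and in
\cite{HZ} for general $N$, and examples were constructed in \cite{CLZ}.
Ahmedou, Fey, Hu and Zhang \cite{AFHZI} described such solutions by a critical
point $p$ of a reduced functional $\ff$, a vector $r$ of relative scales
satisfying a balance condition, and a leading coefficient
$\mathcal L_\infty(p,r)$. We write $\mathcal K_\infty^-$ for the set of
balanced critical pairs with $\mathcal L_\infty<0$. These notions are recalled
in Section~\ref{sec:2}.

Fix $\rho^*\in\Gamma_N$ and put $J:=J_{\rho^*}$. The following is
\cite[Theorem~1.1]{AFHZII}.

\begin{theorem}\label{thm:main}
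Assume \textup{(H1)--(H2)}. Suppose that $\ff$ is a Morse function and that
$\mathcal L_\infty$ vanishes at no balanced critical pair. Then there is a
bounded, locally Lipschitz field $W\colon\cH\to\cH$ with
\begin{equation}\label{eq:descent}
 DJ(u)[W(u)]<0\qquad\text{whenever }DJ(u)\ne0,
\end{equation}
whose forward trajectories $u(s)$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A bounded trajectory is relatively compact, and
$\operatorname{dist}(u(s),\Crit J)\to0$.
\item An unbounded trajectory with $\inf_sJ(u(s))>-\infty$ stays in a full
$N$-bubble chart from some time on. For one fixed labeling of the bubbles and
some $(p^*,r^*)\in\mathcal K_\infty^-$, its modulation parameters and its
energy satisfy
\[
 L(s)\to\infty,\qquad (p(s),r(s))\to(p^*,r^*),\qquad
 J(u(s))\to C(v,N)-\frac1N\ff(p^*),
\]
where the constant $C(v,N)$, given by \eqref{eq:CvN}, does not depend on the
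pair.
\end{enumerate}
Conversely, for each $(p^*,r^*)\in\mathcal K_\infty^-$ there is a nonempty
forward-invariant open set all of whose trajectories escape with limiting
configuration $(p^*,r^*)$. Hence the critical points at infinity
\textup{(Definition~\ref{def:cpi})} are in bijection with
$\mathcal K_\infty^-/\mathcal S_N$.
\end{theorem}

The proof in \cite{AFHZII}, the only one known to us, follows Bahri's method
\cite{Bahri} and its versions for the scalar mean field equation
\cite{ABL,AHWZ}. It combines Lucia's deformation \cite{Lucia} with the blow-up
analysis of \cite{AFHZI}. It also uses a uniform inverse for the normal
Hessian, differentiated energy expansions in two decay regimes, and lower
bounds for the energy spent in leaving a bubbling neighborhood. We use none of
these tools. Instead we take $\mathcal K=\mathcal K_\infty^-$ in the next
result, where $\gamma_{p,r}(L)$ is the sum of $N$ projected bubbles with
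centers $p$, relative scales $r$ and mean logarithmic scale $L$.

\begin{theorem}\label{thm:prescribed}
Assume \textup{(H1)--(H2)}, and let $\mathcal K$ be any finite set of balanced
pairs. There is a bounded, globally Lipschitz field $W$ on $\cH$ satisfying
\eqref{eq:descent} such that each forward trajectory is of one of three types:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u(s)$ is constant and is a critical point of $J$;
\item $\|u(s)\|\to\infty$ and $J(u(s))\to-\infty$;
\item for some $(p,r)\in\mathcal K$ and some function $\bar L(s)\to\infty$,
\[
 \|u(s)-\gamma_{p,r}(\bar L(s))\|+\|\nabla J(u(s))\|\to0,\qquad
 J(u(s))\to C(v,N)-\frac1N\ff(p).
\]
\end{enumerate}
For each $(p,r)\in\mathcal K$ there is a nonempty forward-invariant open set
on which \textup{(c)} holds with this pair.
\end{theorem}

The proof takes advantage of the indefiniteness of $K$. By (H2), the functional
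$J$ is uniformly concave along an infinite-dimensional subspace $\cH_-$. Its
maximum points on the translates of $\cH_-$ form a smooth graph, which we call
the ridge. Moving away from the ridge along $\cH_-$ sends $J$ to $-\infty$, so
only a thin neighborhood of the ridge matters. An infinite-dimensional ball
carries a field that is radial on the boundary and expels \emph{every}
trajectory. We place a small copy of this field in each fiber, and a slow
descent along the ridge pays for the energy it may gain. This removes all ends
of finite energy. We then restore the desired ends by switching the expulsion
off in thin tubes. The core of each tube comes from $\gamma_{p,r}$ by a
perturbation of size $L^{-2}$, which dominates all exponentially small terms.
Crude estimates on the bubbles therefore suffice.

Maximizing along concave directions is the saddle point reduction of Amann
\cite{Amann} and Castro--Lazer \cite{CL}. See \cite[Section~5]{BST} for its use
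in elliptic systems and \cite{JM} for a variational study of an indefinite
Liouville system. The expelling field comes from Bessaga's diffeomorphism
between a Hilbert space and the complement of a point \cite{Bessaga}. The
closest precedent for Theorem~\ref{thm:prescribed} is the work of Abbondandolo
and Majer \cite{AM}. They showed that, when all Morse indices and co-indices
are infinite, the connecting orbits of a gradient flow can largely be
prescribed by the choice of metric. The use of a thin contracting tube around a
bubbling ray is taken from \cite[Theorem~5.1]{AFHZII}.

Theorem~\ref{thm:prescribed} also shows that the set of ends depends on the
field: descent alone does not force the sign of $\mathcal L_\infty$. That sign
governs the side from which solutions blow up \cite{AFHZI} and the slope of $J$
along the unperturbed ray \cite{AFHZII}. Moreover, the field of \cite{AFHZII}
decreases a nearby nonresonant energy outside certain regions. These further
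facts are not part of Theorem~\ref{thm:main}. We do not reprove them, and our
field is a different one.

Section~\ref{sec:2} fixes the notation. Section~\ref{sec:3} constructs the
ridge, and Section~\ref{sec:4} the tubes. In Section~\ref{sec:5} we define the
field and prove both theorems.

\section{Preliminaries}\label{sec:2}

The definitions in this section are those of \cite[Sections~2 and~4]{AFHZII}.

\subsection{The entire profile and balanced pairs}

Put $\sigma_i=\rho_i^*/(2\pi N)$, $m=A\sigma$, $q_i=m_i-2$ and
$\widehat m=\min_im_i$. Resonance means that
\begin{equation}\label{eq:resonance}
 \sum_i\sigma_i(m_i-4)=0 .
\end{equation}
Under (H1)--(H2) we have $\widehat m>2$, and there is a radial function
$v\colon\R^2\to\R^n$ with $\max_iv_i(0)=0$ such that
\begin{equation}\label{eq:profile}
 -\Delta v_i=\sum_ja_{ij}e^{v_j},\qquad
 \int_{\R^2}e^{v_i}=2\pi\sigma_i,\qquad
 v_i(Y)=-m_i\log|Y|+\fc_i+O(|Y|^{2-\widehat m})
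\end{equation}
as $|Y|\to\infty$, for some constants $\fc_i$; see
\cite{CSW,LZ2010,LZ2011,LZ2013}. This is the profile in
Theorem~\ref{thm:main}, and
\begin{equation}\label{eq:CvN}
 C(v,N):=\sum_i\left[\frac N2\int_{\R^2}v_ie^{v_i}
 +\pi N\sigma_i\fc_i-\rho_i^*\log\rho_i^*\right].
\end{equation}

For $p\in M$, let $y_p$ be an isothermal chart centered at $p$, depending
smoothly on $p$ locally, with $g=e^{\varphi_p}|dy_p|^2$, $\varphi_p(p)=0$ and
$\nabla\varphi_p(p)=0$. Let $\chi_p$ be a radial cutoff that equals $1$ for
$|y_p|\le r_0/2$ and is supported in $\{|y_p|<r_0\}$. The radius $r_0$ is so
small that the charts at distinct centers of each configuration under
consideration are disjoint. Let $G$ be the Green function of $-\Delta_g$ with
mean zero, and let $H(x,p)=G(x,p)+\frac1{2\pi}\chi_p(x)\log|y_p(x)|$. For an
$N$-tuple $p=(p_1,\dots,p_N)$ of distinct points, put
\begin{gather*}
 \widetilde G_t(x)=H(x,p_t)+\sum_{t'\ne t}G(x,p_{t'}),\qquad
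 \rf^i_{p,t}=h_ie^{2\pi m_i\widetilde G_t},\\
 \ff(p)=\sum_{i,t}\rho_i^*
 \bigl[\log h_i(p_t)+\pi m_i\widetilde G_t(p_t)\bigr].
\end{gather*}
Scales are written as $\lambda_t=e^{\ell_t}$, with $\ell_t=L+\delta_t$ and
$\sum_t\delta_t=0$. The vector $r\in\R^{N-1}$ lists the coordinates of $\delta$
in a fixed orthonormal basis of the hyperplane $\sum_t\delta_t=0$.

\begin{definition}
A pair $(p,r)$ is \emph{balanced} if, for each $i$, the number
$\rf^i_{p,t}(p_t)e^{q_i\delta_t}$ is the same for all $t$. It is a
\emph{balanced critical pair} if also $\nabla\ff(p)=0$.
\end{definition}

As $q_i>0$, a balanced pair is determined by $p$. The symmetric group
$\mathcal S_N$ acts on pairs by permuting the $(p_t,\delta_t)$.

We recall the leading coefficient, although its value will play no role. If
$\widehat m=4$, then, with $K_g$ the Gauss curvature,
\[
 \mathcal L_\infty(p,r)=\frac1N\sum_{i,t}e^{\fc_i-2\delta_t}
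 \bigl(\Delta_g\log\rf^i_{p,t}+|\nabla\log\rf^i_{p,t}|^2-2K_g\bigr)(p_t).
\]
If $\widehat m<4$, partition $M$ into neighborhoods $M_t$ of the points $p_t$.
Then $\mathcal L_\infty(p,r)$ equals
\[
 \frac{\widehat m-2}{\pi N}\sum_{i:\,m_i=\widehat m}\sum_t
 e^{\fc_i-q_i\delta_t}\lim_{d\to0}
 \left[\int_{M_t\setminus\{|y_{p_t}|<d\}}
 \frac{h_ie^{2\pi m_i\sum_{t'}G(\cdot,p_{t'})}}{\rf^i_{p,t}(p_t)}\,dV_g
 -\frac{2\pi}{q_i}d^{-q_i}\right].
\]

The Morse hypothesis enters only through the following fact, which is known
from \cite[Proposition~5.1]{AFHZI}.

\begin{lemma}\label{lem:finite}
If $\ff$ is Morse, then $\mathcal K_\infty^-$ is finite.
\end{lemma}

\begin{proof}
It suffices to show that the critical set of $\ff$ is compact. Otherwise there
is a sequence of critical points, convergent in $M^N$, along which two or more
centers tend to the same point. Let $S$ be the set of indices of all centers
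tending to that point, and let $y_t$, $t\in S$, be their coordinates in an
isothermal chart centered there. Then
\[
 \ff=-c\sum_{t,t'\in S,\ t\ne t'}\log|y_t-y_{t'}|+\mathcal R,
 \qquad c=\frac12\sum_i\rho_i^*m_i>0,
\]
where $\nabla_{y_t}\mathcal R$ stays bounded for $t\in S$. Hence
$0=\sum_{t\in S}y_t\cdot\nabla_{y_t}\ff=-c|S|(|S|-1)+o(1)$, a contradiction.
\end{proof}

\subsection{Projected bubbles and bubbling charts}\label{sec:charts}

With $Y_t=\lambda_ty_{p_t}$ and $b=(b_{i,t})\in\R^{nN}$, put
\[
 V_{i,t}=\chi_{p_t}e^{-\varphi_{p_t}}\lambda_t^2e^{v_i(Y_t)},\qquad
 (U_{p,\ell,b})_i=\sum_tG*\Bigl(\sum_ja_{ij}V_{j,t}+b_{i,t}V_{i,t}\Bigr),
\]
where $G*f=\int_MG(\cdot,x)f(x)\,dV_g(x)$. The \emph{ray} of a balanced pair is
the smooth curve
\[
 \gamma_{p,r}(L):=U_{p,\ell,0}\in\cH,\qquad \ell_t=L+\delta_t .
\]

A \emph{full $N$-bubble chart} consists of the $u\in\cH$ such that
\[
 \|\nabla J(u)\|<\epsilon_0,\qquad
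 \max_i\|u_i-(U_{\bar p,\bar\ell,0})_i\|<\epsilon_0
\]
for some admissible $(\bar p,\bar\ell)$. Here admissible means that $\bar p$ is
near a given critical point of $\ff$ and has uniformly separated centers, and
that the scales $\bar\lambda_t$ exceed $1/\epsilon_0$ and have bounded ratios.
The constants are fixed so that the parameters of $\gamma_{p,r}(L)$ are
admissible for every balanced critical pair and all large $L$.

The \emph{modulation parameters} of $u$ are the $(p,\ell,b)$ that minimize
$\|u-U_{p,\ell,b}\|$ in the box
\begin{equation}\label{eq:box}
 \bar\lambda_t\,d_g(p_t,\bar p_t)\le r_*,\qquad
 |\ell_t-\bar\ell_t|\le r_*,\qquad \sqrt{\bar L}\,|b_{i,t}|\le r_* .
\end{equation}
For suitable small $r_*$ and $\epsilon_0$, the minimizer is unique and, up to
relabeling, independent of $(\bar p,\bar\ell)$ \cite[Lemma~2.3]{AFHZI}. This
fact serves only to give a meaning to the statement of Theorem~\ref{thm:main}.

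\subsection{Critical points at infinity}

\begin{definition}\label{def:cpi}
A forward trajectory of $W$ \emph{escapes with limiting configuration}
$(p^*,r^*)$ if it eventually stays in the full $N$-bubble charts, its energy
has a finite limit, and its modulation parameters satisfy $L\to\infty$ and
$(p,r)\to(p^*,r^*)$. A \emph{critical point at infinity} is a class of escaping
trajectories, two of them being identified when their limiting configurations
lie in the same $\mathcal S_N$-orbit.
\end{definition}

\section{Reduction along the concave directions}\label{sec:3}

The symmetric invertible matrix $K$ has a negative eigenvalue, because its
trace is nonpositive by (H2). It also has a positive one, because
$m\cdot Km=m\cdot\sigma>0$. Let $\cH_+$ and $\cH_-$ consist of the $u\in\cH$
with values in the positive and the negative spectral subspace of $K$,
respectively. Then $\cH=\cH_+\oplus\cH_-$ is an orthogonal sum of
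infinite-dimensional spaces. We denote the projections by $\Pi_\pm$.

We use the Moser--Trudinger inequality \cite{Fontana}: if $f$ has mean zero and
$\|\nabla f\|_{L^2}\le1$, then $\int_Me^{4\pi f^2}\,dV_g\le C$. It implies that
$J$ is smooth on $\cH$. The second estimate below is also in
\cite[Section~3]{AFHZII}.

\begin{lemma}\label{lem:hessian}
There are $c_0,C>0$ such that, for all $u\in\cH$ and $z\in\cH_-$,
\[
 D^2J(u)[z,z]\le-c_0\|z\|^2,\qquad \|D^2J(u)\|\le C(1+\|u\|^2).
\]
\end{lemma}

\begin{proof}
Let $\mu_i$ be the probability measure proportional to $h_ie^{u_i}dV_g$. Then
\[
 D^2J(u)[w,w]=\langle Kw,w\rangle
 -\sum_i\rho_i^*\operatorname{Var}_{\mu_i}(w_i),
\]
which gives the first bound. Next, $\int_Mh_ie^{u_i}\,dV_g\ge\min h_i$ by
Jensen's inequality. So for $\|w\|\le1$ the Jensen, Cauchy--Schwarz and
Moser--Trudinger inequalities give
\[
 \exp\Bigl(2\pi\int_Mw_i^2\,d\mu_i\Bigr)\le\int_Me^{2\pi w_i^2}\,d\mu_i
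 \le C\|e^{u_i}\|_{L^2}\le Ce^{\|u\|^2}.
\]
Taking logarithms, we obtain the second bound.
\end{proof}

Concavity provides global coordinates adapted to the ridge.

\begin{lemma}\label{lem:ridge}
For $\xi\in\cH_+$, the functional $J$ has a unique maximum point $\Theta(\xi)$
on $\xi+\cH_-$. The map $(\xi,z)\mapsto\Theta(\xi)+z$ is a smooth
diffeomorphism from $\cH_+\times\cH_-$ onto $\cH$. With $\hJ:=J\circ\Theta$,
\begin{equation}\label{eq:ridge}
 \nabla\hJ(\xi)=\nabla J(\Theta(\xi)),\qquad
 DJ(\Theta(\xi)+z)[z]\le-c_0\|z\|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:distance}
 \|u-\Theta(\Pi_+u)\|\le c_0^{-1}\|\Pi_-\nabla J(u)\|\qquad(u\in\cH).
\end{equation}
\end{lemma}

\begin{proof}
A continuous uniformly concave function on a Hilbert space has exactly one
maximum point. Here it is characterized by $\Pi_-\nabla J(\Theta(\xi))=0$, and
$\Theta$ is smooth by Lemma~\ref{lem:hessian} and the implicit function
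theorem. Since $\Pi_+\Theta(\xi)=\xi$, the chain rule gives the formula for
$\nabla\hJ$. Finally,
$DJ(\Theta(\xi)+z)[z]=\int_0^1D^2J(\Theta(\xi)+\theta z)[z,z]\,d\theta
\le-c_0\|z\|^2$.
\end{proof}

\section{Balanced rays and descending tubes}\label{sec:4}

Fix a balanced pair $(p,r)$, and write $\gamma=\gamma_{p,r}$ and
$V_i=\sum_tV_{i,t}$. By the definition of $\gamma$,
\begin{equation}\label{eq:weak}
 \langle K\gamma,w\rangle=\sum_i\int_MV_iw_i\,dV_g\qquad(w\in\cH).
\end{equation}
Let $\kappa>0$ be an eigenvalue of $K$. Multiplying an eigenvector by a smooth
function of mean zero supported away from the cutoffs, we obtain
$\phi\in\cH_+$ with
\[
 \|\phi\|=1,\qquad K\phi=\kappa\phi,\qquad
 \phi=0\ \text{ on }\ \textstyle\bigcup_t\operatorname{supp}\chi_{p_t}.
\]
By \eqref{eq:weak}, $\gamma(L)$ and $\gamma'(L)$ are orthogonal to $\phi$ for
all $L$. In the notation $O(e^{-\nu L})$, the exponent $\nu>0$ may decrease
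from line to line, so that powers of $L$ are absorbed.

\subsection{Estimates along a balanced ray}

The next lemma contains all that we need about bubbles. It is the usual
leading-order computation; compare \cite[Lemma~A.1]{AFHZI} and
\cite[Corollary~4.4]{AFHZII}.

\begin{lemma}\label{lem:ray}
As $L\to\infty$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma_i(L)\to2\pi m_i\sum_tG(\cdot,p_t)$ in $L^1(M)$.
\item $\nabla J(\gamma(L)+\theta\phi)=\kappa\theta\phi+O(e^{-\nu L})$ in $\cH$,
uniformly for $0\le\theta\le1$.
\item $J(\gamma(L))\to C(v,N)-\frac1N\ff(p)$.
\item $\|\Pi_+\gamma(L)\|^2\ge L/C$ and
$\|\gamma(L)\|^2+\|\gamma'(L)\|^2\le CL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $0<\alpha<\min\{1,\widehat m-2\}$ and put
$\omega_i(Y)=v_i(Y)+m_i\log|Y|-\fc_i$. Integrating the radial equation gives
$Y\cdot\nabla\omega_i(Y)=\frac1{2\pi}\sum_ja_{ij}\int_{|y|>|Y|}e^{v_j}\,dy$.
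With \eqref{eq:profile}, this yields
\[
 |Y\cdot\nabla v_i|\le m_i,\qquad
 |\omega_i|+|Y||\nabla\omega_i|\le C|Y|^{-\alpha}\qquad(Y\ne0).
\]
Consider
\[
 T_i=2\pi m_i\sum_tG(\cdot,p_t)+\sum_t\chi_{p_t}\omega_i(Y_t).
\]
The last sum is $O(e^{-\alpha L})$ in $L^1$. In $\Delta_gT_i$ the Dirac masses
cancel, and the terms containing derivatives of the cutoffs are uniformly
$O(e^{-\alpha L})$. Thus
\[
 -\Delta_gT_i=\sum_ja_{ij}V_j-2\pi Nm_i+O(e^{-\alpha L})
 \quad\text{in }L^\infty(M).
\]
Green's representation formula gives
$\|\gamma_i-T_i\|_{L^\infty}=O(e^{-\alpha L})$, and (a) follows.

(b) Let $B_t=\{|y_{p_t}|<r_0/2\}$. Outside these disks we have
$\gamma_i=O(1)$ and $V_i=O(e^{-\alpha L})$. On $B_t$, the estimate just proved
reads
\begin{equation}\label{eq:inner}
 \gamma_i=v_i(Y_t)+m_i\ell_t-\fc_i+2\pi m_i\widetilde G_t+O(e^{-\alpha L}).
\end{equation}
Since $V_i\,dV_g=e^{v_i(Y_t)}\,dY_t$ on $B_t$ and $|Y|^\alpha e^{v_i}$ is
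integrable,
\begin{equation}\label{eq:moments}
 \int_{B_t}V_i\,dV_g=2\pi\sigma_i+O(e^{-\alpha L}),\qquad
 \int_{B_t}|y_{p_t}|V_i\,dV_g=O(e^{-\alpha L}).
\end{equation}
Because the pair is balanced, the number
$k_i:=e^{-\fc_i}\rf^i_{p,t}(p_t)\lambda_t^{q_i}$ does not depend on $t$. Let
$u=\gamma+\theta\phi$. As $\phi$ is bounded and vanishes on the disks,
\eqref{eq:inner} gives
\[
 k_i^{-1}h_ie^{u_i}=
 \begin{cases}
 V_i\bigl(1+O(|y_{p_t}|+e^{-\alpha L})\bigr)&\text{on }B_t,\\
 O(e^{-\alpha L})&\text{outside }\bigcup_tB_t.
 \end{cases}
\]
By \eqref{eq:moments}, it follows that
\begin{equation}\label{eq:mass}
 \int_Mh_ie^{u_i}\,dV_g=k_i\bigl(\rho_i^*+O(e^{-\alpha L})\bigr),
\end{equation}
and that $E_i:=V_i-\rho_i^*h_ie^{u_i}/\int_Mh_ie^{u_i}\,dV_g$ is
$O(e^{-\alpha L})$ in $L^1$. It is also $O(e^{2L})$ in $L^\infty$. By
interpolation, $E_i=O(e^{-\nu L})$ in $L^a$ for some $a>1$. Now \eqref{eq:weak}
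gives
\[
 DJ(u)[w]=\kappa\theta\langle\phi,w\rangle+\sum_i\int_ME_iw_i\,dV_g,
\]
so (b) follows from the H\"older and Sobolev inequalities.

(c) Insert \eqref{eq:inner} into \eqref{eq:weak} with $w=\gamma$, and use
\eqref{eq:moments} and $\sum_t\ell_t=NL$. We get
\begin{equation}\label{eq:quadratic}
 \frac12\langle K\gamma,\gamma\rangle
 =\sum_i\Bigl[\frac N2\int_{\R^2}v_ie^{v_i}
 +\frac{\rho_i^*}2(m_iL-\fc_i)
 +\frac{\pi m_i\rho_i^*}N\sum_t\widetilde G_t(p_t)\Bigr]+o(1).
\end{equation}
Next use \eqref{eq:mass} with $\theta=0$, and average the formula for
$\log k_i$ over $t$:
\[
 \log\int_Mh_ie^{\gamma_i}\,dV_g=\log\rho_i^*-\fc_i+q_iL
 +\frac1N\sum_t\bigl[\log h_i(p_t)+2\pi m_i\widetilde G_t(p_t)\bigr]+o(1).
\]
In $J(\gamma)$ the coefficient of $L$ is $\frac12\sum_i\rho_i^*(4-m_i)$, which
vanishes by \eqref{eq:resonance}. The other terms add up to
$C(v,N)-\frac1N\ff(p)$.

(d) The lower bound follows from \eqref{eq:quadratic}, since
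$\langle K\gamma,\gamma\rangle\le C\|\Pi_+\gamma\|^2$. For the upper bounds,
note that
$|\partial_LV_{i,t}|=|2+Y_t\cdot\nabla v_i(Y_t)|V_{i,t}\le CV_{i,t}$. Hence each
component of $\gamma$ or $\gamma'$ has the form $G*f$ with $\|f\|_{L^1}\le C$
and $\|f\|_{L^\infty}\le Ce^{2L}$. Splitting the integral $G*f$ at distance
$e^{-L}$ from the pole gives $|G*f|\le CL$. Therefore
$\|\nabla(G*f)\|_{L^2}^2=\int_Mf\,(G*f)\,dV_g\le CL$.
\end{proof}

Lemmas~\ref{lem:hessian} and~\ref{lem:ray}(d) show that, for large $L$,
\begin{equation}\label{eq:lipschitz}
 \nabla J\text{ is $CL$-Lipschitz on the unit ball centered at }\gamma(L).
\end{equation}

\subsection{The tube around the perturbed ray}

Since $\Pi_+\gamma(L)\perp\phi$, every $\xi$ in the half-space
$\{\xi\in\cH_+:\langle\xi,\phi\rangle>0\}$ can be written in exactly one way as
\[
 \xi=\Pi_+\gamma(L)+L^{-2}\phi+w,\qquad L>0,\quad w\in\cH_+,\quad w\perp\phi.
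\]
Indeed, $L=\langle\xi,\phi\rangle^{-1/2}$. Thus $(L,w)$ are smooth coordinates
on the half-space. For a large constant $L_0$, define
\[
 Q(\xi)=e^L\|w\|+\frac{L_0}L,\qquad \cT=\{Q\le3\},\qquad
 X_\cT(\xi)=\Pi_+\gamma'(L)-2L^{-3}\phi-w .
\]
On the tube $\cT$ we have $L\ge L_0/3$ and $\|w\|\le3e^{-L}$. The flow of
$X_\cT$ is
\begin{equation}\label{eq:tubeflow}
 \dot L=1,\qquad\dot w=-w .
\end{equation}
It exists for all positive times and decreases $Q$. We now check that it also
decreases $\hJ$.

\begin{proposition}\label{prop:tube}
Let $L_0$ be large. Then $\cT$ is closed in $\cH_+$, and for $\xi\in\cT$,
\begin{equation}\label{eq:tube}
 \|\xi\|^2\ge L/C,\qquad
 \Theta(\xi)=\gamma(L)+L^{-2}\phi+O(e^{-\nu L}),\qquad
 D\hJ(\xi)[X_\cT(\xi)]<0 .
\end{equation}
The tubes of two balanced pairs in different $\mathcal S_N$-orbits are disjoint
for large $L_0$.
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{lem:ray}(d). It shows that $L$ is
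bounded along a convergent sequence in $\cT$. The limit then lies in the
half-space, so $\cT$ is closed.

Let $u=\gamma(L)+L^{-2}\phi+w$, so that $\Pi_+u=\xi$. By
Lemma~\ref{lem:ray}(b) and \eqref{eq:lipschitz},
$\nabla J(u)=\kappa L^{-2}\phi+O(e^{-\nu L})$. Since $\Pi_-\phi=0$, inequality
\eqref{eq:distance} gives $u-\Theta(\xi)=O(e^{-\nu L})$. This is the second
assertion in \eqref{eq:tube}. By \eqref{eq:ridge} and \eqref{eq:lipschitz}, it
implies $\nabla\hJ(\xi)=\kappa L^{-2}\phi+O(e^{-\nu L})$. As
$\langle X_\cT,\phi\rangle=-2L^{-3}$ and $\|X_\cT\|\le C\sqrt L$, we conclude
that
\[
 D\hJ(\xi)[X_\cT(\xi)]=-2\kappa L^{-5}+O(e^{-\nu L})<0 .
\]

Let $m_+$ be the component of $m$ in the positive spectral subspace of $K$. It
is nonzero because $m\cdot Km>0$. By Lemma~\ref{lem:ray}(a), as $L_0\to\infty$
the tube shrinks in $L^1(M)^n$ to the single point
$2\pi m_+\sum_tG(\cdot,p_t)$. This point determines the set of centers, and
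hence the $\mathcal S_N$-orbit of the pair. The last assertion follows.
\end{proof}

\section{The descending field and its critical points at infinity}\label{sec:5}

\subsection{Two lemmas in Hilbert space}

The first lemma is a consequence of Bessaga's theorem \cite{Bessaga}. We
include a proof, which follows his method of incomplete norms.

\begin{lemma}\label{lem:bessaga}
There is a locally Lipschitz field $Z$ on $\cH_-$ such that $\|Z(\zeta)\|=1$
for $\|\zeta\|\le1$, $Z(\zeta)=\zeta$ for $\|\zeta\|\ge1$, and every forward
trajectory of $Z$ leaves the closed unit ball.
\end{lemma}

\begin{proof}
Identify $\cH_-$ with $\ell^2$, and put $|z|_*^2=\sum_{k\ge1}4^{-k}z_k^2$ for
any bounded sequence $z$. Take $\vartheta\in C^\infty(\R)$ with
$\vartheta(0)=1$ and $\vartheta=0$ on $[1,\infty)$. The curve
$a(\theta)=c\,(\vartheta(k\theta))_{k\ge1}$ is smooth from $(0,\infty)$ to
$\ell^2$ and vanishes for $\theta\ge1$. Fix $c>0$ so small that
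$|a'(\theta)|_*\le\frac12$ for all $\theta$.

For $\zeta\in\ell^2$, the function $\theta\mapsto\theta-|\zeta-a(\theta)|_*$
increases with slope at least $\frac12$. Its limit at $0$ is
$-|\zeta-(c,c,\dots)|_*$, which is negative because $(c,c,\dots)\notin\ell^2$.
So it has a unique zero $\theta(\zeta)>0$, and this zero is smooth in $\zeta$
by the implicit function theorem. Therefore $\Phi(z)=z+a(|z|_*)$ is a
diffeomorphism from $\ell^2\setminus\{0\}$ onto $\ell^2$, with inverse
$\zeta\mapsto\zeta-a(\theta(\zeta))$. It is the identity where $|z|_*\ge1$.

The map $S(z)=z/\sqrt{1+\|z\|^2}$ is a diffeomorphism from $\ell^2$ onto the
open unit ball $B$. Let $Z_0$ be the image of the field $z\mapsto z$ under
$S\circ\Phi$. It is smooth and nowhere zero on $B$. The open set
$O=\{\|\zeta\|^2+|\zeta|_*^2>1\}$ contains $\ell^2\setminus B$, and
$O\cap B=S(\{|z|_*>1\})$. On $O\cap B$, the vector $Z_0(\zeta)$ is thus a
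positive multiple of $\zeta$. We may therefore define
\[
 Z=Z_0/\|Z_0\|\ \text{ on }B,\qquad
 Z(\zeta)=\zeta/\min\{1,\|\zeta\|\}\ \text{ on }O .
\]
A trajectory starting in $B$ follows a curve $s\mapsto S(\Phi(e^sz))$ with
$z\ne0$, so it reaches $O$. From then on it moves outward along a ray with
speed at least one.
\end{proof}

The second lemma supplies sufficiently small positive functions. It takes the
place of all uniform estimates.

\begin{lemma}\label{lem:small}
Let $\Omega$ be an open subset of a separable Hilbert space $E$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $E'$ be a normed space, and let $\mathcal O\subset E\times E'$ be an
open set containing $\Omega\times\{0\}$. There is a $C^2$ function
$\eps\colon E\to[0,1]$ with $\{\eps>0\}=\Omega$ and $\|D\eps\|\le1$ such that
$(\xi,z)\in\mathcal O$ whenever $\xi\in\Omega$ and $\|z\|\le2\eps(\xi)$.
\item Let $X$ be a locally Lipschitz field on $\Omega$. There is a continuous
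function $f>0$ on $\Omega$ such that $fX$, extended by zero, is bounded and
Lipschitz on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\Omega$ by countably many open balls $B_k=B(\xi_k,R_k)\subset\Omega$,
$k\ge1$, with $R_k\le1$. Put $f_k(\xi)=(R_k^2-\|\xi-\xi_k\|^2)_+^3$.

For (a), choose the balls so that $B_k\times\{\|z\|\le2R_k\}\subset\mathcal O$.
Let $\eps=\sum_kc_kf_k$, where $c_k>0$ and $\|c_kf_k\|_{C^2}\le2^{-k}R_k$. For
$\xi\in\Omega$ we have $\eps(\xi)\le\sum_{k:\,\xi\in B_k}2^{-k}R_k$. Hence
$\eps(\xi)\le R_k$ for some $k$ with $\xi\in B_k$, as required.

For (b), choose the balls so that $X$ is bounded and Lipschitz on each of them.
Then $f_kX$, extended by zero, is bounded and Lipschitz on $E$. Let
$f=\sum_kc_kf_k$, with $0<c_k\le2^{-k}$ so small that the supremum norm and the
Lipschitz constant of $c_kf_kX$ are at most $2^{-k}$.
\end{proof}

We shall twice use the following remark on \emph{changes of time}. Let $X$ be
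locally Lipschitz and $f>0$ continuous on an open set. Suppose that $\tilde u$
and $u$ are trajectories of $X$ and of $fX$ in this set, both defined on
$[0,\infty)$, with the same initial point. Then $u(s)=\tilde u(\tau(s))$, where
$\tau(s)=\int_0^sf(u)$. Moreover $\tau(s)\to\infty$, since a finite limit
$\tau_\infty$ would give $\tau'(s)\to f(\tilde u(\tau_\infty))>0$.

\subsection{The field with prescribed ends}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Pairs in one $\mathcal S_N$-orbit have the same ray, so we keep one pair from
each orbit that meets $\mathcal K$. Choose $L_0$ so that
Proposition~\ref{prop:tube} holds for the corresponding tubes and these are
pairwise disjoint. Let $\psi(\theta)=\min\{1,(2-\theta)_+\}$. Thus $\psi=1$
exactly on $(-\infty,1]$, and $\psi=0$ exactly on $[2,\infty)$.

\smallskip
\emph{Step 1: a field on $\cH_+$.} On each tube $\cT$, put
\[
 X=\psi(Q-1)X_\cT-\bigl(1-\psi(Q-1)\bigr)\nabla\hJ,\qquad \beta=\psi(Q).
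\]
Outside the tubes, put $X=-\nabla\hJ$ and $\beta=0$. Each tube is a closed
subset of $\cH_+$ contained in the open half-space on which its function $Q$ is
defined. Hence $X$ and $\beta$ are locally Lipschitz on $\cH_+$. By
\eqref{eq:tube}, the open set $\Omega_+=\{\nabla\hJ\ne0\}$ contains the tubes,
and $D\hJ[X]<0$ on $\Omega_+$. Let $X_1=X/\|X\|$ on $\Omega_+$.

\smallskip
\emph{Step 2: a field on $\cH\setminus\Crit J$.} We use the coordinates of
Lemma~\ref{lem:ridge} and write $F(\xi,z)=J(\Theta(\xi)+z)$. By
\eqref{eq:ridge},
\begin{equation}\label{eq:radial}
 \partial_zF(\xi,z)[z]\le-c_0\|z\|^2,
\end{equation}
and $\Omega:=\cH\setminus\Crit J$ is the set where $\xi\in\Omega_+$ or $z\ne0$.
Since $F(\xi,0)=\hJ(\xi)$ and $\partial_zF(\xi,0)=0$, the open set
\[
 \mathcal O=\Bigl\{(\xi,z)\in\Omega_+\times\cH_-:\
 \partial_\xi F(\xi,z)[X_1(\xi)]+3\|\partial_zF(\xi,z)\|<0,\ \
 \|z\|<e^{-\|\xi\|^2}\Bigr\}
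\]
contains $\Omega_+\times\{0\}$. Let $\eps$ be the function that
Lemma~\ref{lem:small}(a) associates with $\Omega_+$ and $\mathcal O$. On
$\Omega_+\times\cH_-$ put $\zeta=z/\eps(\xi)$, and define $\widetilde W$ by
\begin{equation}\label{eq:field}
 \dot\xi=\psi(\|\zeta\|)\,\eps(\xi)X_1(\xi),\qquad
 \dot\zeta=\bigl(1-\beta(\xi)\psi(\|\zeta\|)\bigr)Z(\zeta).
\end{equation}
For $\|\zeta\|\ge2$ these equations reduce to
\begin{equation}\label{eq:outer}
 \dot\xi=0,\qquad\dot z=z .
\end{equation}
We define $\widetilde W$ by \eqref{eq:outer} on the whole open set
$\{\|z\|>2\eps(\xi)\}$. This set and $\Omega_+\times\cH_-$ cover $\Omega$, so
$\widetilde W$ is a locally Lipschitz field on $\Omega$.

Its forward trajectories are defined for all times. This is clear if
$\xi(0)\notin\Omega_+$. If $\xi(0)\in\Omega_+$, then
\[
 \|\dot\xi\|\le1,\qquad\|\dot\zeta\|\le1+\|\zeta\|,\qquad
 \Bigl|\frac d{ds}\eps(\xi)\Bigr|\le\eps(\xi).
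\]
So at any finite time $(\xi,\zeta)$ has a limit at which $\eps>0$, and the
solution continues.

\smallskip
\emph{Step 3: descent.} Where \eqref{eq:outer} holds, $\dot F<0$ by
\eqref{eq:radial}. At the other points of $\Omega$ we have $\xi\in\Omega_+$ and
$\|\zeta\|<2$. Thus $(\xi,z)\in\mathcal O$ and $\psi=\psi(\|\zeta\|)>0$. From
$\dot z=D\eps[\dot\xi]\,\zeta+\eps\dot\zeta$ we get
\[
 \frac{\dot F}{\eps}
 =\psi\,\partial_\xi F[X_1]+\psi\,D\eps[X_1]\,\partial_zF[\zeta]
 +(1-\beta\psi)\,\partial_zF[Z(\zeta)].
\]
The second term is at most $2\psi\|\partial_zF\|$. The third is at most
$\psi\|\partial_zF\|$. Indeed, if $\|\zeta\|\le1$, then $\psi=1$ and
$\|Z(\zeta)\|=1$. If $\|\zeta\|\ge1$, then $Z(\zeta)=z/\eps$, and the term is
nonpositive by \eqref{eq:radial}. Hence
\[
 \dot F\le\eps\psi\bigl(\partial_\xi F[X_1]+3\|\partial_zF\|\bigr)<0 .
\]

\smallskip
\emph{Step 4: the trajectories of $\widetilde W$.} If a trajectory meets
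$\{\|z\|>2\eps(\xi)\}$, then from that time on $\xi$ is constant and $z$ grows
exponentially. By \eqref{eq:radial}, it is of type (b). This applies when
$\xi(0)\notin\Omega_+$. It also applies when $\xi(0)\in\Omega_+$ and
$\|\zeta(s_0)\|>1$ for some $s_0$, because \eqref{eq:field} then gives
$\frac d{ds}\|\zeta\|\ge1-\psi(\|\zeta(s_0)\|)>0$ for all $s\ge s_0$.

In the remaining case $\|\zeta(s)\|\le1$ for all $s$, so
\[
 \dot\xi=\eps(\xi)X_1(\xi),\qquad\dot\zeta=(1-\beta(\xi))Z(\zeta).
\]
By Lemma~\ref{lem:bessaga}, $\beta(\xi(s))$ cannot vanish for all $s$. Hence
$\xi(s)$ enters the part $\{Q<2\}$ of some tube $\cT$. This part is forward
invariant under \eqref{eq:tubeflow}, and $X=X_\cT$ on it. By the remark on
changes of time, $\xi(s)$ stays in $\cT$, and its coordinate
$\bar L(s):=L(\xi(s))$ tends to infinity. Since $(\xi,z)\in\mathcal O$, the
first bound in \eqref{eq:tube} gives $\|z\|<e^{-\bar L/C}$. The second then
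gives
\[
 u=\Theta(\xi)+z=\gamma(\bar L)+O(\bar L^{-2}),
\]
where $\gamma$ is the ray of $\cT$. By Lemma~\ref{lem:ray}(b) with $\theta=0$
and \eqref{eq:lipschitz}, we have $\|\nabla J\|=O(\bar L^{-1})$ on the segment
from $\gamma(\bar L)$ to $u$. Together with Lemma~\ref{lem:ray}(c), this shows
that the trajectory is of type (c).

For each tube, the set $\{Q(\xi)<1,\ \|\zeta\|<1\}$ is open and nonempty. On
it, $\dot\zeta=0$ and $Q$ decreases. It is therefore forward invariant, and its
trajectories are of type (c) with the pair of that tube.

\smallskip
\emph{Step 5: extension to $\cH$.} By Lemma~\ref{lem:small}(b), there is a
continuous $f>0$ on $\Omega$ such that $W=f\widetilde W$, extended by zero on
$\Crit J$, is bounded and Lipschitz. Step~3 gives \eqref{eq:descent}.
Trajectories starting in $\Crit J$ are of type (a). By uniqueness, all others
stay in $\Omega$. By the remark on changes of time, each of them runs through a
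whole forward trajectory of $\widetilde W$. Thus the conclusions of Step~4 hold
for $W$.
\end{proof}

\subsection{Proof of the main result}

It remains to express alternative (c) in modulation parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite}, we may apply Theorem~\ref{thm:prescribed} with
$\mathcal K=\mathcal K_\infty^-$. Trajectories of type (b) are unbounded, and
so are those of type (c), by Lemma~\ref{lem:ray}(d). A bounded trajectory is
therefore a single critical point, which proves (i).

An unbounded trajectory with energy bounded below is of type (c) for some
$(p^*,r^*)\in\mathcal K_\infty^-$. In particular, its energy has the limit
stated in (ii). For large $s$ it lies in the full chart at $p^*$, with
$\bar p=p^*$ and $\bar\ell_t=\bar L(s)+\delta_t^*$. This choice fixes the
labeling. By \eqref{eq:box}, the modulation parameters $(p,\ell,b)$ of $u(s)$
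satisfy $p\to p^*$, $L\to\infty$ and $b\to0$. By minimality,
\begin{equation}\label{eq:close}
 \|U_{p,\ell,b}-U_{p^*,\bar\ell,0}\|
 \le2\|u(s)-\gamma_{p^*,r^*}(\bar L(s))\|\to0 .
\end{equation}

We claim that $\ell_t-\bar\ell_t\to0$ for each $t$. By \eqref{eq:box}, every
sequence of times tending to infinity has a subsequence along which
$\ell_t-\bar\ell_t\to d\in\R$ and
$\bar\lambda_ty_{p_t^*}(p_t)\to Y_0\in\R^2$. Let $f\in C_c^\infty(\R^2)$. The
function $f(\bar\lambda_ty_{p_t^*})$ has constant Dirichlet norm and tends to
zero in $L^1(M)$. Take its Dirichlet pairing with the $i$th component of
$K(U_{p,\ell,b}-U_{p^*,\bar\ell,0})$, and rescale by $\bar\lambda_t$. Using
\eqref{eq:close} and $b\to0$, we obtain in the limit
\[
 \int_{\R^2}\Bigl(e^{2d+v_i(e^d(Y-Y_0))}-e^{v_i(Y)}\Bigr)f(Y)\,dY=0 .
\]
Since $f$ is arbitrary, $2d+v_i(e^d(Y-Y_0))=v_i(Y)$ for all $Y$. Comparing the
maxima of the two sides gives $d=0$. This proves the claim. Hence $r(s)\to r^*$,
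and (ii) holds.

We have shown that a trajectory of type (c) with the pair $(p^*,r^*)$ escapes
with limiting configuration $(p^*,r^*)$. The open sets of
Theorem~\ref{thm:prescribed} therefore give the converse assertion. Finally,
trajectories of types (a) and (b) do not escape in the sense of
Definition~\ref{def:cpi}. So the limiting configurations are exactly the
elements of $\mathcal K_\infty^-$, and the critical points at infinity are in
bijection with $\mathcal K_\infty^-/\mathcal S_N$.
\end{proof}

\end{document}
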